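\documentclass{ws-procs9x6}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}
\title{ODDERON EXCHANGE AND THE NORMAL SPIN ASYMMETRY
OF INCLUSIVE DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The normal target spin asymmetry of inclusive DIS is a two--photon
exchange effect. Its QCD description has so far been limited to twist 3
and to lowest order in the strong coupling. We go beyond both
restrictions. (a)~At small $x$ and $y$ we derive the full $O(\alpha^3)$
spin--dependent cross section of the leading--order dipole picture, to
all orders in $1/Q$ and for any quark mass. It contains a new gluonic
mechanism, the exchange of the spin--dependent odderon, whose kernel we
evaluate analytically for massless quarks. This mechanism needs no quark
helicity flip and persists for $y\to0$, where the helicity--flip term
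vanishes as $y^2$. (b)~For arbitrary $x$ and $y$, assuming twist--3
factorization, we obtain the coefficient functions of the parton--photon
correlators to all orders in $\alpha_s$. They are derivatives of the
ordinary partonic DIS cross sections.
\end{abstract}
\bodymatter
A fast quark crosses a hadron along a straight line and keeps its
helicity. Its scattering can nevertheless depend on the transverse spin
of the hadron. At high energy this dependence is carried by a $C$--odd
exchange of three or more gluons, the spin--dependent odderon, which is
the small--$x$ limit of the dipole gluon Sivers function
\cite{Zhou,Boer}. The effect is opposite for quarks and antiquarks
\cite{Dong} and cancels in one--photon exchange if the final state is
summed over. Recent proposals to measure it in deep--inelastic scattering
(DIS) therefore rely on the charges of the produced hadrons
\cite{Mantysaari,Cao}. Here we show that a second photon removes the
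cancellation, so that the odderon contributes to the fully inclusive
process $eN\to e'X$.

Let an unpolarized lepton of charge $e_l=\pm1$ move along $+z$ and be
scattered to transverse momentum $\bm p$. In terms of the usual DIS
variables $\bm p^2=(1-y)Q^2$. For target spin $\bm S$ we write
\begin{equation}
d\sigma=d\sigma_U+\bm S\cdot(\hat{\bm z}\times\hat{\bm p})\,d\sigma_N,
\qquad A_N=d\sigma_N/d\sigma_U .
\end{equation}
Through $O(\alpha^3)$, the terms even in $e_l$ contract a symmetric lepton
tensor with a two--point function of the target. They are spin independent
by the Christ--Lee theorem \cite{ChristLee}. We thus need the term
proportional to $e_l^3\alpha^3$.

Afanasev, Strikman and Weiss \cite{ASW} conjectured that $A_N$ is
dominated by quark helicity flip, which gives \cite{ASW,Metz12}
\begin{equation}
|A_N^{\rm flip}|=\frac{\alpha M_q}{2Q}\,
\frac{y^2\sqrt{1-y}}{1-y+y^2/2}\,
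\frac{|\sum_q e_q^3h_q(x)|}{\sum_q e_q^2f_q(x)} .
\label{flip}
\end{equation}
Here $M_q$ is the quark mass, and $h_q$ and $f_q$ are the transversity and
unpolarized distributions. Following Ref.~\refcite{Metz06}, Schlegel
\cite{Schlegel} calculated quark--gluon contributions. Metz {\it et al.}
\cite{Metz12} found a term with a quark--photon correlator and argued that
it dominates; Burkardt \cite{Burkardt16} interpreted it as a deflection of
the lepton by the spectators. All these results are of twist 3 and of
lowest order in $\alpha_s$, and none includes purely gluonic operators.

Our first result concerns $x\ll1$, $y\ll1$. We use the dipole picture
\cite{dipole}, in which the target is a shock wave, and neglect positive
powers of $x$ and $y$ and $O(\alpha_s)$ corrections to the quark loop. A
quark crossing the target at transverse position $\bm r$ acquires a color
matrix $V(\bm r)$. A unit charge acquires the phase
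$\phi(\bm r)=\alpha\int d^2r'\varrho(\bm r')\ln(\bm r-\bm r')^2+
{\rm const}$, where $\varrho$ is the charge density operator of the
target. The pomeron $N$, the odderon $O$ and the dipole gluon distribution
$G$ are defined by
\begin{align}
D(\bm r_1,\bm r_2)&=N_c^{-1}\tr V(\bm r_1)V^\dagger(\bm r_2)=1-N+iO,\\
xG(x,\bm\kappa)&=\frac{N_c\bm\kappa^2}{8\pi^4\alpha_s}
\int d^2r_1d^2r_2\,e^{-i\bm\kappa\cdot(\bm r_1-\bm r_2)}\langle D\rangle
\nonumber\\
&=xG_U+\bm S\cdot(\hat{\bm z}\times\hat{\bm\kappa})\,xG_N .
\label{G}
\end{align}
Up to a sign convention, $G_N$ is $|\bm\kappa|/M$ times the dipole gluon
Sivers function, with $M$ the nucleon mass. We assume
$\int d\kappa^2|G_N|/|\bm\kappa|<\infty$. For a flavor of charge $e_f$ and
mass $m$ we put $g=\alpha e_le_f$ and
\begin{equation}
\Lambda(\bm k)=\sigma_xk_x+\sigma_yk_y+\sigma_zm,\quad
\Lambda_i=\Lambda(\bm k_i),\quad m_i^2=\bm k_i^2+m^2 .
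\end{equation}

We shall show that the spin--dependent cross section is the
spin--dependent part of $d\sigma^O+d\sigma^P$. The odderon term is
\begin{align}
\frac{x\,d\sigma^O}{dx\,d^2p}&=-\frac{\alpha_s}{\pi^3Q^2}
\sum_f g^3\,({\cal K}w)(\bm p),\label{odd}\\
w(\bm q)&=\int d^2\kappa\;xG(x,\bm\kappa)\,
\frac{J(\bm\kappa,\bm q)}{\bm\kappa^2\bm q^2},\label{w}\\
J(\bm\kappa,\bm q)&=\int d^2k\left[
\frac{L^2\tr(\Lambda_1\Lambda_2\Lambda_4\Lambda_3)}
{m_2^2m_3^2-m_1^2m_4^2}-2L\right],\quad
L=\ln\frac{m_2^2m_3^2}{m_1^2m_4^2},\label{J}
\end{align}
with $\bm k_1=\bm k+\bm q$, $\bm k_2=\bm k$, $\bm k_3=\bm k_1+\bm\kappa$,
$\bm k_4=\bm k_2+\bm\kappa$. The operator ${\cal K}$, which here arises
from the photons, is the forward BFKL kernel,
\begin{equation}
({\cal K}w)(\bm p)=\frac1\pi\int\frac{d^2q}{(\bm q-\bm p)^2}
\left[w(\bm q)-\frac{\bm p^2\,w(\bm p)}{\bm q^2+(\bm q-\bm p)^2}\right].
\label{K}
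\end{equation}
The other term describes the exchange of a photon together with a pomeron,
\begin{align}
\frac{x\,d\sigma^P}{dx\,d^2p}={}&\frac{N_c}{8\pi^4}\sum_f
\int d^2b\,d^2b'\,e^{-i\bm p\cdot(\bm b-\bm b')}
\int_0^1dz\int d^2r_1d^2r_2\nonumber\\
&\times\big\langle ie_l[\phi(\bm b)-\phi(\bm b')]\,N(\bm r_1,\bm r_2)
\big\rangle\,\tr\Psi_{b'}^\dagger\Psi_b,\label{pom}\\
\Psi_b={}&-4\pi g\int\frac{d^2k_1d^2k_2}{(2\pi)^4}\,
\frac{e^{i\bm k_1\cdot(\bm r_1-\bm b)-i\bm k_2\cdot(\bm r_2-\bm b)}}
{(\bm k_1-\bm k_2)^2}\nonumber\\
&\times\left[\frac{\Lambda_1\Lambda_2}{zm_2^2+\bar zm_1^2}-1\right],
\qquad \bar z=1-z .\label{Psi}
\end{align}
These formulas involve no expansion in $1/Q$, in $m$, or in the gluon
field.

For massless quarks Eq.~(\ref{odd}) reduces to
\begin{equation}
A_N^O=\frac{e_l\,\alpha\,\alpha_s\sum_fe_f^3}{2\pi F_2(x,Q^2)}
\int_0^\infty d\kappa^2\,\frac{Q}{|\bm\kappa|}\;xG_N(x,\kappa^2)\,
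\Phi\Big(\ln\frac{Q^2}{\kappa^2}\Big),
\label{main}
\end{equation}
where, with $s=e^{-|\eta|}$,
\begin{align}
\Phi(\eta)&=\int_{-\infty}^\infty d\eta'\,
\frac{j(\eta')-j(\eta)}{e^{|\eta-\eta'|}-1},\label{Phi}\\
j(\eta)&=\int_0^sdt\,\frac{1-t/3}{1+t}\ln\frac1t\nonumber\\
&=\frac s3(\ln s-1)-\frac43\big[{\rm Li}_2(-s)+\ln s\,\ln(1+s)\big].
\label{j}
\end{align}
For $|\eta|\to\infty$,
\begin{equation}
\Phi(\eta)=e^{-|\eta|}\Big(\frac{\eta^2}{2}-\frac94\Big)
+O(\eta^2e^{-2|\eta|}).
\label{asym}
\end{equation}
Gluons with $|\bm\kappa|\ll Q$ thus give a twist--3 asymmetry enhanced by
$\ln^2(Q^2/\kappa^2)$.

Our second result holds for all $x$ and $y$. Like
Refs.~\refcite{Metz12} and \refcite{Schlegel}, it assumes collinear
factorization at twist 3. Let $x^\pm=(x^0\pm x^3)/\sqrt2$. The
electromagnetic field of the target exerts the transverse force
${\cal E}^i=e_leF^{i-}$ on the lepton and gives it the total kick
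$\bm\Pi=\int dx^+\bm{\mathcal E}$. Let $f_a^i$ be the twist--2
distribution of parton $a$ with the operator $\Pi^i$ inserted on the same
light ray. The index $a$ runs over quarks, antiquarks, unpolarized gluons
and linearly polarized gluons. The operators containing the photon field
then contribute, to all orders in $\alpha_s$,
\begin{equation}
\frac{d\sigma^\gamma}{dy\,d^2p}=-\Big(1-\frac y2\Big)
\frac{\partial}{\partial p^i}\sum_a\int dx'\,f_a^i(x')\,
\frac{d\hat\sigma_a(x')}{dy\,d^2p}.
\label{master}
\end{equation}
Here $d\hat\sigma_a$ are the twist--2 one--photon exchange cross sections,
and the derivative is taken at fixed $y$ and beam energy. Koike and Tanaka
\cite{Koike} found a tree--level relation of this type for soft--gluon
poles.

The derivation has five steps. The first four give
Eqs.~(\ref{odd})--(\ref{asym}), and the last gives Eq.~(\ref{master}).

(1) \textit{Pair production by one and two photons.} For $y\to0$ the
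lepton is a recoilless charge moving on $x^-=0$ at transverse position
$\bm b$. Its radiation drops out of the $e_l^3$ term. Indeed, it emits a
photon with momentum fraction $\zeta\le y$ with an amplitude proportional
to $(\bm k-\zeta\bm p)/(\bm k-\zeta\bm p)^2-\bm k/\bm k^2$. This is
$O(\zeta)$ outside the region $|\bm k|\lesssim\zeta Q$, and its integral
over that region is $O(\zeta)$ as well. A quark crossing $x^-=0$ acquires
the phase
\begin{equation}
\chi_b(\bm r)=g\ln(\bm r-\bm b)^2+{\rm const},\qquad
\tilde\chi_b(\bm q)=-\frac{4\pi g\,e^{-i\bm q\cdot\bm b}}
{\bm q^2+\lambda^2},
\end{equation}
where the tilde denotes the Fourier transform and $\lambda\to0$ is a
photon mass. The coupling of $\phi$ to the quarks is omitted, because at
$O(\alpha^3)$ it is even in $e_l$.

We need the pair amplitude in the two colliding shock waves to $O(g^2)$.
We match free solutions across the shocks as in Ref.~\refcite{shocks}, and
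then pass from retarded to Feynman boundary conditions, as is necessary
for this amplitude \cite{BGMP}. For the right-- and left--moving
two--component spinors the free Dirac equation is
$\sqrt2\,i\,\partial\psi_\pm/\partial x^\pm=\Lambda\psi_\mp$. The target
multiplies $\psi_+$ by $V$ at $x^+=0$, and the lepton multiplies $\psi_-$
by $e^{i\chi_b}$ at $x^-=0$. Both conditions are boost invariant, so we
use the modes
\begin{align}
\psi_+&=m_T^{1/2+i\nu}\int d\vartheta\,e^{(1/2+i\nu)\vartheta}
\big(-ia\,e^{-i\Theta}+d\,e^{i\Theta}\big),\nonumber\\
\psi_-&=\Lambda\, m_T^{-1/2+i\nu}\int d\vartheta\,e^{(-1/2+i\nu)\vartheta}
\big(-ia\,e^{-i\Theta}-d\,e^{i\Theta}\big).
\end{align}
Here $m_T^2=\Lambda^2$,
$\Theta=m_T(e^\vartheta x^-+e^{-\vartheta}x^+)/\sqrt2$, and $\vartheta$
is the rapidity. The coefficients $a$ and $d$ are the transverse wave
functions of positive and negative energy. Define
\begin{align}
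n&=\frac1{1+e^{-2\pi\nu}},\qquad \bar n=1-n,\qquad
R=\Lambda\,m_T^{-1+2i\nu},\nonumber\\
c_R&=\sqrt{\bar n}\,a+\sqrt n\,d,\qquad
c_L=-\sqrt n\,a+\sqrt{\bar n}\,d .
\end{align}
The operator $R$ is unitary. The values of the modes on the light cone
follow from $\int_0^\infty dt\,t^{\beta-1}e^{\mp it}=
\Gamma(\beta)e^{\mp i\pi\beta/2}$. Up to factors that depend only on $\nu$
and $x^\pm$, they are
\begin{equation}
\psi_+\big|_{x^+=0}\propto
\begin{cases}c_R,&x^-<0,\\ c_L,&x^->0,\end{cases}
\qquad
\psi_-\big|_{x^-=0}\propto
\begin{cases}Rc_R,&x^+>0,\\ Rc_L,&x^+<0.\end{cases}
\end{equation}
Thus $c_R$ passes through the wedge $x^3>|x^0|$ and meets the target
first, while $c_L$ meets the lepton first. With $X=R^\dagger\chi_bR$ and
$W=e^{iX}$, the collision maps $c_R\to WVc_R$ and $c_L\to VWc_L$. A state
of the incoming Dirac sea ($a=0$) goes into
\begin{equation}
a_{\rm out}=\sqrt{n\bar n}\,(WV-VW)\,d,\qquad
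d_{\rm out}=(nWV+\bar nVW)\,d .
\end{equation}
The final state is the Slater determinant of these states. Its one--pair
amplitude, relative to the vacuum amplitude, is the operator $T_b$ defined
by $a_{\rm out}=T_b\,d_{\rm out}$. The vacuum amplitude
$\det(nWV+\bar nVW)$ is a $\bm b$--independent phase through $O(g)$ and
can be dropped. Put $X^V=VXV^\dagger$ and $\Delta=X-X^V$. Expanding, and
using $n-\bar n=\tanh\pi\nu$, we obtain
\begin{equation}
T_b=\sqrt{n\bar n}\,\Big\{i\Delta+\tfrac12[X,X^V]
+\tfrac12\tanh(\pi\nu)\,\Delta^2\Big\}+O(g^3).
\label{T}
\end{equation}

The target transfers no plus momentum, so the pair carries the fraction
$y$ of the lepton's plus momentum. The measure for the overall rapidity of
the pair is therefore $dy/y=|dx/x|$. By Parseval's theorem the integral
over its relative rapidity becomes an integral over $\nu$. Including the
phase which the lepton acquires from the target,
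\begin{align}
\frac{x\,d\sigma}{dx\,d^2p}={}&\sum_f\int\frac{d^2b\,d^2b'}{(2\pi)^2}\,
e^{-i\bm p\cdot(\bm b-\bm b')}\nonumber\\
&\times\Big\langle e^{ie_l[\phi(\bm b)-\phi(\bm b')]}
\int\frac{d\nu}{2\pi}\Tr T_{b'}^\dagger T_b\Big\rangle .
\label{xs}
\end{align}
The trace $\Tr$ runs over transverse position, spin and color. In the
algebra below it is regulated by a transverse lattice; the final integrals
need no regulator.

Let primes refer to $\bm b'$. Since $[X,X']=0$, cyclicity gives
\begin{equation}
\Tr\Delta'[X,X^V]=\Tr[X',X]X^V-\Tr X[X^V,X'^V]=0 .
\end{equation}
The commutator in Eq.~(\ref{T}) therefore drops out, and through $O(g^3)$
\begin{equation}
\Tr T_{b'}^\dagger T_b=n\bar n\Big\{\Tr\Delta'\Delta
-\tfrac i2\tanh(\pi\nu)\Tr(\Delta'\Delta^2-\Delta'^2\Delta)\Big\}.
\label{TT}
\end{equation}

(2) \textit{The photon--pomeron term and the normalization.} In momentum
space
\begin{equation}
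\langle\bm k_1|X|\bm k_2\rangle=\tilde\chi_b(\bm k_1-\bm k_2)\,
\frac{\Lambda_1\Lambda_2}{m_1m_2}\Big(\frac{m_2}{m_1}\Big)^{2i\nu}.
\label{X}
\end{equation}
Its product with $\langle\bm k_4|X'|\bm k_3\rangle$ depends on $\nu$
through $e^{i\nu L}$. Since $4n\bar n=1/\cosh^2\pi\nu$,
\begin{align}
\int\frac{d\nu}{2\pi}\,\frac{n\bar n\,e^{i\nu L}}{m_1m_2m_3m_4}
&=\frac1{4\pi^2}\,\frac{L}{m_2^2m_3^2-m_1^2m_4^2}\nonumber\\
&=\frac1{4\pi^2}\int_0^1
\frac{dz}{(zm_2^2+\bar zm_1^2)(zm_4^2+\bar zm_3^2)} .
\label{nu}
\end{align}
The color trace gives
\begin{equation}
\Tr\Delta'\Delta=2N_c\int d^2r_1d^2r_2\,N(\bm r_1,\bm r_2)
\tr X'(\bm r_2,\bm r_1)X(\bm r_1,\bm r_2).
\end{equation}
Inserting this in Eq.~(\ref{xs}) and expanding the lepton phase to first
order yields Eq.~(\ref{pom}). The unit matrix subtracted in
Eq.~(\ref{Psi}) is supported at $\bm r_1=\bm r_2$, where $N$ vanishes.

The zeroth order in the lepton phase provides a check. Set
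$\bm k_1=\bm k+z\bm q$, $\bm k_2=\bm k-\bar z\bm q$ and
$\epsilon^2=z\bar z\bm q^2+m^2$. The bracket in Eq.~(\ref{Psi}) becomes
\begin{equation}
\frac{(2z-1)\,\bm k\cdot\bm q-2z\bar z\bm q^2
+i\bm\sigma\cdot[\bm q\times(\bm k+m\hat{\bm z})]}{\bm k^2+\epsilon^2}.
\end{equation}
Equation~(\ref{xs}) then equals $4\alpha^2F_2/Q^4$, with
\begin{align}
F_2={}&\frac{N_cQ^2}{4\pi^4}\sum_fe_f^2\int dz\,d^2r_1d^2r_2\,
\langle N\rangle\nonumber\\
&\times\big[(z^2+\bar z^2)\epsilon^2K_1^2
+(m^2+4z^2\bar z^2Q^2)K_0^2\big].
\end{align}
The Bessel functions have the argument $\epsilon|\bm r_1-\bm r_2|$. This
is the standard dipole formula \cite{dipole}.

(3) \textit{The odderon term.} Terms that depend only on $\bm b$ or only
on $\bm b'$ contribute only at $\bm p=0$. We may therefore replace the
cubic term in Eq.~(\ref{TT}) by
$\frac i6n\bar n\tanh(\pi\nu)\Tr(\Delta-\Delta')^3$. Let
$\chi=\chi_b-\chi_{b'}$, $X_1=R^\dagger\chi R$ and
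$X_2=X_1^2=R^\dagger\chi^2R$. Then
\begin{align}
\Tr(\Delta-\Delta')^3&=3\Tr(X_1X_2^V-X_2X_1^V)\nonumber\\
&=-6iN_c\int d^2r_1d^2r_2\,O(\bm r_1,\bm r_2)
\tr X_1(\bm r_1,\bm r_2)X_2(\bm r_2,\bm r_1),
\end{align}
so that only the odderon contributes.

Integration over $\bm b'$ at fixed $\bm\rho=\bm b-\bm b'$ selects the
forward matrix element (\ref{G}). It sets $\bm k_3=\bm k_1+\bm\kappa$ and
$\bm k_4=\bm k_2+\bm\kappa$ in the product
$\langle\bm k_1|X_1|\bm k_2\rangle\langle\bm k_4|X_2|\bm k_3\rangle$.
Because $\partial_\nu(n\bar n)=-2\pi n\bar n\tanh\pi\nu$, the factor
$\tanh\pi\nu$ multiplies Eq.~(\ref{nu}) by $iL/2\pi$. The loop integral
$\int d^2k/(2\pi)^2$ is thus $i/32\pi^5$ times the first term of
Eq.~(\ref{J}).

The second term of Eq.~(\ref{J}) may be added freely. The function $L$ is
the difference of $\ln(m_2^2/m_1^2)$ at $\bm k$ and at $\bm k+\bm\kappa$,
so with a circular cutoff its integral is a surface term,
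\begin{equation}
\int d^2k\;2L=4\pi\,\bm\kappa\cdot\bm q .
\label{surface}
\end{equation}
A term linear in $\bm\kappa$ multiplies $\tr V\partial_iV^\dagger=0$.
After the subtraction the integrand falls as $|\bm k|^{-6}$, and $J$
converges absolutely. The exchanges $(1,2)\leftrightarrow(3,4)$ and
$(1,3)\leftrightarrow(2,4)$ show that $J$ is odd in $\bm\kappa$ and in
$\bm q$. Hence $G_U$ drops out of Eq.~(\ref{w}), and $w$ is odd.

The cubic term, integrated over $\nu$ and $\bm b'$, is now
\begin{equation}
\frac{\alpha_s}{16\pi^3}\int\frac{d^2q}{(2\pi)^2}\,
\tilde\chi(\bm q)\,\widetilde{\chi^2}(-\bm q)\;\bm q^2w(\bm q).
\end{equation}
Label the three photon momenta so that $\bm q_1+\bm q_2=-\bm q_3=\bm q$.
Because their sum vanishes,
$\prod_j(e^{i\bm q_j\cdot\bm\rho}-1)=2i\sum_j\sin\bm q_j\cdot\bm\rho$, and
\begin{equation}
\tilde\chi(\bm q)\,\widetilde{\chi^2}(-\bm q)=-(4\pi g)^3
\int\frac{d^2q_1}{(2\pi)^2}\,
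\frac{\sum_j(e^{i\bm q_j\cdot\bm\rho}-e^{-i\bm q_j\cdot\bm\rho})}
{\prod_j(\bm q_j^2+\lambda^2)} .
\end{equation}
The Fourier transform in $\bm\rho$ sets one of the $\bm q_j$ equal to
$\pm\bm p$. Both signs contribute equally, since $w$ is odd. This gives
\begin{align}
\frac{x\,d\sigma^O}{dx\,d^2p}=-\sum_f\frac{\alpha_sg^3}{2\pi^4}
\int\frac{d^2q}{(\bm q-\bm p)^2+\lambda^2}
\left[\frac{2w(\bm q)}{\bm p^2}-\frac{w(\bm p)}{\bm q^2+\lambda^2}\right].
\end{align}
In the last term we use $1/(AB)=1/[A(A+B)]+1/[B(A+B)]$ and the symmetry
$\bm q\to\bm p-\bm q$. The singularity at $\bm q=\bm p$ cancels, and for
$\lambda\to0$ the integral tends to $2\pi({\cal K}w)(\bm p)/\bm p^2$. This
proves Eq.~(\ref{odd}).

(4) \textit{The massless kernel.} In this step transverse vectors are
complex numbers, and a bar denotes complex conjugation. Put
\begin{equation}
\frac\kappa q=e^\tau,\quad\tau=\xi+i\theta,\quad
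v-1=\frac{2k_2k_3}{\kappa q},\quad v+1=\frac{2k_1k_4}{\kappa q}.
\end{equation}
Then $v+\cosh\tau=(2k+\kappa+q)^2/2\kappa q$. The map $k\to v$ is
two--to--one, and for any function $h(v)$
\begin{equation}
\int d^2k\,h=\frac{|\kappa q|}4\,{\cal T}[h],\qquad
{\cal T}[h]=\int\frac{d^2v\;h(v)}{|v+\cosh\tau|}.
\end{equation}
For $m=0$ the trace in Eq.~(\ref{J}) is
$2\,{\rm Re}(\bar k_1k_2\bar k_4k_3)$, and $L=\ln|(v-1)/(v+1)|^2$. With
$u=L^2/(v+\bar v)$ and Eq.~(\ref{surface}),
\begin{equation}
J=\frac{|\kappa q|}4\Big\{{\cal T}[u]-{\cal T}[|v|^2u]
-16\pi\cos\theta\Big\}.
\label{JT}
\end{equation}
Both $u$ and $(1-|v|^2)u-2L$ are $O(|v|^{-3})$ at infinity and have only
logarithmic singularities. Hence ${\cal T}[u]\to0$ for $|\xi|\to\infty$,
and ${\cal T}[|v|^2u]$, taken with the circular cutoff, is bounded. By
Eq.~(\ref{G}) we need only the $\cos\theta$ harmonic of $J$.

Let $C=\partial_v(v^2-1)\partial_v$. Direct differentiation gives
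\begin{align}
C\,|v+\cosh\tau|^{-1}&=(\partial_\tau^2-\tfrac14)\,|v+\cosh\tau|^{-1},\\
(C-\bar C)\,u&=-8i\,{\rm Im}\,\frac1{(v+1)(\bar v-1)} .
\end{align}
No delta functions arise at $v=\pm1$, where $(v^2-1)\partial_vu$ is only
logarithmic. Returning to the variable $k$, taking partial fractions, and
using $\int d^2k/[(k-A)(\bar k-\bar B)]=-\pi\ln|A-B|^2+{\rm const}$, we
find
\begin{equation}
{\cal T}\Big[\frac1{(v+1)(\bar v-1)}\Big]
=\frac{2\pi\xi}{\sinh\xi+i\sin\theta}.
\end{equation}
Since $\partial_\tau^2-\partial_{\bar\tau}^2=-i\partial_\xi\partial_\theta$,
integration by parts yields
\begin{equation}
\partial_\xi\partial_\theta{\cal T}[u]
=\frac{-16\pi\,\xi\sin\theta}{\sinh^2\xi+\sin^2\theta}
=-\frac{32\pi\xi}{\cosh\xi}\sum_{\ell=1,3,\ldots}
e^{-\ell|\xi|}\sin\ell\theta .
\end{equation}
Therefore ${\cal T}[u]=\sum_{\ell\;\rm odd}t_\ell(\xi)\cos\ell\theta$, with
\begin{equation}
t_\ell(\xi)=-\frac{32\pi}{\ell}\int_{|\xi|}^\infty d\xi'\,
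\frac{\xi'e^{-\ell\xi'}}{\cosh\xi'} .
\label{t}
\end{equation}

To include the factor $|v|^2$ we use the identity
\begin{equation}
\partial_\tau\frac{v}{|v+\cosh\tau|}=-{\cal D}\,\frac1{|v+\cosh\tau|},
\end{equation}
where
$2{\cal D}=e^\tau(\partial_\tau+\frac12)+e^{-\tau}(\partial_\tau-\frac12)$.
It implies $\partial_\tau\partial_{\bar\tau}{\cal T}[|v|^2u]=
{\cal D}\bar{\cal D}\,{\cal T}[u]$. On $e^{i\ell\theta}$ the derivatives
$\partial_\tau$ and $\partial_{\bar\tau}$ act as
$(\partial_\xi\pm\ell)/2$. The coefficient $\hat t_1$ of $\cos\theta$ in
${\cal T}[|v|^2u]$ thus obeys
\begin{equation}
4(\partial_\xi^2-1)\,\hat t_1
=\partial_\xi\big[(1+2\cosh2\xi)\,t_1'\big]+(\partial_\xi^2-4)\,t_3 .
\end{equation}
By Eq.~(\ref{t}), $(1+2\cosh2\xi)t_1'=64\pi\xi+3t_3'$. The right--hand
side is therefore $64\pi+4(\partial_\xi^2-1)t_3$, and the only bounded
solution is $\hat t_1=t_3-16\pi$. The constant cancels the last term of
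Eq.~(\ref{JT}), which checks the normalization of Eq.~(\ref{t}). With the
substitution $t=e^{-2\xi'}$, the first harmonic of $J$ becomes
\begin{equation}
\frac{|\kappa q|}4(t_1-t_3)\cos\theta
=-4\pi\,\bm\kappa\cdot\bm q\;j(2\xi),
\end{equation}
with $j$ given by Eq.~(\ref{j}). The angular integral in Eq.~(\ref{w})
then gives
\begin{equation}
w(\bm q)=-2\pi^2\,\frac{\bm S\cdot(\hat{\bm z}\times\hat{\bm q})}{|\bm q|}
\int\frac{d\kappa^2}{|\bm\kappa|}\,xG_N\;
j\Big(\ln\frac{\bm q^2}{\bm\kappa^2}\Big).
\end{equation}

The functions $\hat q^i(\bm q^2)^{-1/2+i\omega}$ are eigenfunctions of
${\cal K}$ with eigenvalue \cite{Lipatov}
\begin{equation}
\Omega(\omega)=2\psi(1)-\psi(1+i\omega)-\psi(1-i\omega)
=\int d\eta\,\frac{e^{i\omega\eta}-1}{e^{|\eta|}-1},
\end{equation}
where $\psi$ is the digamma function. Hence ${\cal K}$ replaces $j$ by
$\Phi$. Division by $4\alpha^2F_2/Q^4$ gives Eq.~(\ref{main}).

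Expanding the integrand of Eq.~(\ref{j}) in $t$, we find the Fourier
transform
\begin{equation}
\tilde j(\omega)=\frac4{(1+\omega^2)^2}
-\frac{16}3\sum_{k\ge2}\frac{(-1)^kk}{(k^2+\omega^2)^2},
\qquad\tilde\Phi=\Omega\,\tilde j .
\end{equation}
At $\omega=i(1-\delta)$ one has $\Omega=\delta^{-1}-1-\delta+\ldots$ and
$\tilde j=\delta^{-2}+\delta^{-1}-\frac14+\ldots$, so that
$\tilde\Phi=\delta^{-3}-\frac94\delta^{-1}+\ldots$. The next singularity
is a triple pole at $\omega=2i$. This proves Eq.~(\ref{asym}).

Two consequences follow. By Eq.~(\ref{main}), $F_2A_N^O/Q$ is proportional
to the convolution of $|\bm\kappa|G_N$ with $\Phi$ in the variable
$\ln\kappa^2$. Since $\tilde\Phi$ has only isolated zeros, the odderon
term of a massless flavor vanishes for all $Q$ only if $G_N$ vanishes.
Since $\Omega(0)=0$, it also obeys
$\int_0^\infty dQ^2\,Q^{-3}F_2A_N^O=0$, and so changes sign as a function
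of $Q$.

(5) \textit{Photon operators to all orders in $\alpha_s$.} We now allow
any $x$ and $y$. At twist 3 the photon field enters through a single
factor $F^{i-}(x^+)$ on the light ray. Its coefficient functions can
therefore be found by treating this field as a classical plane wave, to
first order. Only its coupling to the lepton is odd in $e_l$.

The lepton states in a plane wave are known exactly \cite{Volkov}. They
have the form of free waves with conserved plus momentum and with
instantaneous on--shell momenta $l(x^+)$, $l'(x^+)$ in the spinor and in
the integrated phase. For the incoming and outgoing lepton,
\begin{align}
\bm l_T(x^+)&=\bm l_T+\int_{-\infty}^{x^+}dt\,\bm{\mathcal E}(t)
=\bm l_T+\tfrac12\bm\Pi+\bm a(x^+),\nonumber\\
\bm l'_T(x^+)&=\bm l'_T-\int_{x^+}^\infty dt\,\bm{\mathcal E}(t)
=\bm l'_T-\tfrac12\bm\Pi+\bm a(x^+),
\label{volkov}
\end{align}
where $\bm a(x^+)=\frac12\int dt\,{\rm sgn}(x^+-t)\,\bm{\mathcal E}(t)$.

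The cross section, summed over all unobserved hadrons and photons, is
proportional to the expectation value of the Hermitian operator
\begin{equation}
\int d^4x_1d^4x_2\;{\cal L}^{\mu\nu}(x_2,x_1)\,A_\mu(x_2)A_\nu(x_1).
\label{op}
\end{equation}
Here $A_\mu$ is the quantum photon field, with all QCD interactions of its
source included. For an unpolarized beam, ${\cal L}^{\mu\nu}$ is the phase
$\exp[-i\int_{x_2}^{x_1}(l-l')\cdot dx]$ times a real Dirac trace, which
depends on the momenta (\ref{volkov}) at $x_1^+$ and $x_2^+$. To first
order in the field, Eq.~(\ref{op}) has one term linear in $\bm a$ and one
linear in $\bm\Pi$.

The transformation $PT$ conjugates the phase and maps
$A_\mu(x)\to A_\mu(-x)$ and
$\bm{\mathcal E}(x^+)\to-\bm{\mathcal E}(-x^+)$. It therefore maps
$\bm a(x^+)\to\bm a(-x^+)$ and $\bm\Pi\to-\bm\Pi$. The change of variables
$x_{1,2}\to-x_{1,2}$ shows that the term linear in $\bm a$ is $PT$--even.
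The same holds for its light--cone expansion at each order in $\alpha_s$.
A Hermitian $PT$--even operator has equal expectation values for $\bm S$
and $-\bm S$, so this term gives no asymmetry.

The term linear in $\bm\Pi$ is the change of the field--free cross section
under $\bm l_T\to\bm l_T+\bm\Pi/2$, $\bm l'_T\to\bm l'_T-\bm\Pi/2$. The
partonic cross sections are invariant under the transverse light--front
boosts that leave the parton momentum fixed. They thus depend on the
transverse lepton momenta only through $\bm p=\bm l'_T-(1-y)\bm l_T$,
which is shifted by $-(1-y/2)\bm\Pi$. Taking the matrix element of the
twist--2 operators multiplied by $\bm\Pi$ gives Eq.~(\ref{master}).

As a check, write
$f_q^i\hat p^i=\bm S\cdot(\hat{\bm z}\times\hat{\bm p})\,k_q$. At lowest
order the unpolarized cross section at fixed $y$ is proportional to
$xf_q(x)/Q^4$, with $x\propto Q^2\propto\bm p^2$. Equation~(\ref{master})
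gives
\begin{equation}
A_N^\gamma=\frac{2-y}{Q\sqrt{1-y}}\;
\frac{\sum_qe_q^2\,(1-x\,d/dx)\,k_q(x)}{\sum_qe_q^2f_q(x)} .
\label{LO}
\end{equation}
This is the result of Ref.~\refcite{Metz12}, whose correlator is
$F_{FT}^q=k_q/2\pi M$ up to the sign convention. In higher orders
Eq.~(\ref{master}) adds gluon--photon correlators and a longitudinal
structure function. The required $d\hat\sigma_a$ are available to three
loops for unpolarized partons \cite{VVM}. For linearly polarized gluons
they start at one loop \cite{JaffeManohar}.

We have thus obtained the spin dependence at small $x$ and $y$ to all
twists, and the coefficient functions of the photon operators at twist 3
to all orders in $\alpha_s$. The kernels in Eqs.~(\ref{odd}) and
(\ref{pom}) are even in the quark mass, do not vanish for $m=0$, and do
not depend on $y$. The helicity--flip term (\ref{flip}) is proportional to
$M_qy^2$. Unless the sum of Eqs.~(\ref{odd}) and (\ref{pom}) happens to be
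spin independent, the dominance of helicity flip conjectured in
Ref.~\refcite{ASW} therefore cannot extend to this region.

We have not calculated the odderon term at finite $y$ or $x$, nor the QCD
corrections to the quark--gluon terms. Equation~(\ref{asym}) suggests that
the latter need another look even at lowest order. Its double logarithm
comes from the region $|\bm\kappa|\ll|\bm k|\ll|\bm q|\ll Q$ and its
mirror image, where a $q\bar q$ pair in the target interferes with a pair
made from a gluon. In collinear language this is a mixing of $q\bar qg$
operators into $f_q^i$, analogous to a term in the evolution of the
Qiu--Sterman function \cite{BMP}. Such mixing calls for a logarithm of the
factorization scale in the quark--gluon coefficient, and the formula of
Ref.~\refcite{Schlegel} contains none. We leave this term at finite $x$
open.

We end with rough estimates, which are not part of the derivation. For
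three flavors $\sum_fe_f^3=2/9$. With $\alpha_s=0.3$ and $F_2=0.6$, the
prefactor in Eq.~(\ref{main}) has magnitude $1.3\times10^{-4}$. The
remaining integral can be evaluated in any model of the spin--dependent
odderon, such as that of Ref.~\refcite{Benic}.

The photon--pomeron term is probably larger. For a neutron, neglect
correlations between the charges and the gluons. The spin--dependent kick
then comes from the distortion of the charge density by the anomalous
magnetic moment $\mu_a$ \cite{Burkardt03}. If the product of the
normalized Pauli and gluon form factors is $e^{-B\bm q^2/2}$, the mean
kick is $\alpha|\mu_a|/(2MB)$, or $0.7$~MeV for $B=10\,{\rm GeV}^{-2}$.
For $k_q\propto1/x$ and small $y$, Eq.~(\ref{LO}) then gives
$|A_N|\sim3\times10^{-3}\,{\rm GeV}/Q$. The HERMES \cite{HERMES} and
Jefferson Lab \cite{Katich} measurements were made with fixed targets,
where $x$ and $y$ cannot both be small. That region is accessible at an
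electron--ion collider. Isolating the odderon there would require
independent knowledge of the photon--pomeron term.

\end{document}
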